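\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rac}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Conformal boundaries of AdS-spacetimes]{A short construction of the conformal boundary of AdS-spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot proved that a strongly causal spacetime locally modelled on three-dimensional anti-de Sitter space has a universal strongly causal conformal completion. We give a short proof, based on one elementary lemma about $2\times2$ matrices. It shows more: without any causality assumption, all the conformal completions of an AdS-spacetime fit into a single one. We then identify the boundary of BTZ multi black-holes, and reprove in corrected form the comparison between their standard and absolute causal domains.
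\end{abstract}

\maketitle

\section{Introduction}

In \cite{ba1,ba2}, Barbot gave a geometric framework for the black-holes of Ba\~nados, Teitelboim and Zanelli \cite{BTZ} and for their generalizations. A black-hole is a region which sends no signal to infinity, so one first has to know that infinity is well defined. This is the content of \cite[Theorem 9.5]{ba2}, for which we give a new proof. (Statement numbers refer to the arXiv versions of these two papers.)

An AdS-spacetime is a connected, oriented and time-oriented lorentzian $3$-manifold of curvature $-1$. It is locally modelled on $G=\mathrm{PSL}(2,\R)$, with $G\times G$ acting by left and right translations. Let $\X$ be the union of $G$ and its conformal boundary.

\begin{defin}
A completion of an AdS-spacetime $M$ is a manifold with boundary $\cM$, with interior $M$, together with an atlas extending that of $M$, whose charts are homeomorphisms onto open subsets of $\X$ and whose transition maps lie locally in $G\times G$. An embedding of one completion in another is an injective local isomorphism which is the identity on $M$.
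\end{defin}

These are the AdS-spacetimes with boundary of \cite[Definition 9.1]{ba2}, described by charts instead of a developing map. The boundary may be empty.

\begin{thm}\label{thm.main}
Let $M$ be an AdS-spacetime.
\begin{enumerate}
\item There is a completion of $M$ in which every completion of $M$ embeds.
\item If $M$ is strongly causal, there is a strongly causal completion of $M$ in which every strongly causal completion of $M$ embeds.
\end{enumerate}
\end{thm}

Part (2) is Barbot's theorem. Since $M$ is dense, embeddings are unique, and both \emph{universal} completions are unique up to isomorphism.

\subsection{Earlier proofs}
Frances obtained (1) for complete $M$ \cite{bordads}. Barbot's proof of (2) takes place in the universal covering. It builds a boundary out of marked ends, proves that the result is Hausdorff, and keeps the causally wandering points. It then uses strong causality to prove that the fundamental group acts properly, first between boundary and interior points and then between two boundary points. Universality is checked last.

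Chru\'sciel \cite{chrusciel}, with contributions of Geroch, treats general lorentzian manifolds. He proves local uniqueness of conformal boundaries using coordinates built from light cones, and glues boundary extensions provided they do not terminate intertwined null geodesics. This gives in particular maximal strongly causal boundaries. See \cite{graf} for a related result.

\subsection{The method}
We also glue all completions together. The idea that only the Hausdorff property is then at stake is taken from \cite{chrusciel}, and goes back to Choquet-Bruhat and Geroch \cite{cbg}. What we believe to be new is Lemma~\ref{lem.key}, which shows that this property is automatic in the AdS setting. Its first line, the reduction to diagonal matrices, is a standard device, used extensively by Frances in \cite{kleinian}.

The proof needs no ends, no analysis of null geodesics and no properness argument. Causality enters only at the last step, to select an open subset of the boundary. The complete proof of Theorem~\ref{thm.main} is in \S\S\ref{sec.key}--\ref{sec.strong}, and it uses no result of the papers just cited.

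\subsection{BTZ multi black-holes}
The last two sections treat, for non-abelian groups, the other two statements highlighted in the introduction of \cite{ba2}. In \S\ref{sec.btz} we find the universal completion and a black-hole of the spacetime $\Gamma\backslash E(\Lambda)$. In \S\ref{sec.domains} we compare the standard and absolute causal domains of $\Gamma$, whose equality is asserted in \cite[Theorem 8.2]{ba2}. That assertion is false as stated. We show that the first domain is a union of components of the second, and give an example where they differ.

\section*{Notations}

\begin{itemize}
\item Manifolds are Hausdorff and second countable.

\item We write $z=\mat abcd$ for a real matrix, and also for its projective class. Then $G=\{\det z>0\}$ and $\X=\{\det z\ge0\}$ are subsets of $\R P^3$, and $(g_L,g_R)$ acts by $z\mapsto g_Lzg_R^{-1}$. An element of $G\times G$ is determined by its restriction to any non-empty open subset of $G$.

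\item $|z|^2=a^2+b^2+c^2+d^2$. Distances in $\R P^3$ are angles for this euclidean norm. The \emph{height} of $z$ is $\hgt(z)=\det z/|z|^2$. For $\delta>0$ the set $\{\hgt\ge\delta\}$ is a compact subset of $G$.

\item The map $(u,v,y)\mapsto\mat1vu{uv+y^2}$ identifies the half-space $\{y\ge0\}$ with the open subset $\{a\ne0\}$ of $\X$. The AdS metric becomes $y^{-2}(du\,dv+dy^2)$. The translates of this \emph{Poincar\'e chart} cover $\X$. A curve in a completion is causal if in these charts it is causal for the Minkowski metric $du\,dv+dy^2$.

\item A set is \emph{causally convex} if it contains every causal curve joining two of its points. A completion is \emph{strongly causal} if every point has arbitrarily small causally convex open neighborhoods.
\end{itemize}

\section{Leaving the boundary in two charts at once}\label{sec.key}

A point close to the boundary can be brought to a definite height by a short path. The next lemma gives a path which is short in two charts simultaneously, whatever the transition map, and which reaches a definite height in one of them.

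\begin{lem}\label{lem.key}
Let $0<\eps\le\pi/8$, $g\in G\times G$ and $z\in G$. There is a path in $G$ from $z$ to a point $w$, which stays within $4\eps$ of $z$ and whose image by $g$ stays within $4\eps$ of $gz$, such that
\[ \max\{\hgt(w),\hgt(gw)\}\ge\tfrac14\sin^3\eps . \]
\end{lem}

\begin{proof}
Multiplication by a rotation, on either side, preserves distances and heights. By the singular value decomposition we may therefore assume that $g_L$ and $g_R$ are positive diagonal matrices. Thus $g$ multiplies each row and each column by a positive number. We move $z$ three times, keeping the name $z$ for its current position, and we write $z'=gz$.

Call \emph{weight} of a row (or column) $R$ of $z$ the angle $\arcsin(|R|/|z|)$. It is the distance from $z$ to the projective line on which $R$ vanishes, hence a $1$-Lipschitz function of $z$. The weights of the two rows add up to $\pi/2$. Multiplying one row by a positive number keeps $z$ in $G$, commutes with $g$, and moves $z$ by exactly the change in the weight of that row. The same holds for columns.

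\emph{Step 1: a row of weight at least $2\eps$ in both $z$ and $z'$.}
Suppose there is none. The two rows of one matrix cannot both have weight less than $2\eps$. So one row $R$ has weight less than $2\eps$ in $z$, and the other row has weight less than $2\eps$ in $z'$. Scale $R$ up until its weight in $z$ is $2\eps$. In $z'$ this decreases the weight of the other row. Hence $z$ and $z'$ move by at most $2\eps$, and $R$ now has weight at least $2\eps$ in both.

\emph{Step 2: a column.}
Do the same for columns, with $\eps$ in place of $2\eps$. The points move by at most $\eps$. We now have a row and a column whose weights are at least $\eps$ in both $z$ and $z'$. After quarter turns on the left and right, they are the first row and the first column.

\emph{Step 3: the remaining entry.}
Choose representatives with $|z|=|z'|=1$ and $a\ge0$, with $z'$ a positive multiple of $gz$. Put $s=\sin\eps$ and $e=\mat0001$. For some $\kappa>0$, the matrix $g(z+te)$ is proportional to $z'+\kappa te$ for all $t$. Exchanging $(z,g)$ with $(z',g^{-1})$ inverts $\kappa$, so we may assume $\kappa\le1$.

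Follow the path $z+te$, $0\le t\le s$, and call $w$ its endpoint. Both $z$ and $z'$ move by at most $\eps$. The path stays in $G$ because $\det(z+te)=\det z+ta$. Using $bc=ad-\det z$, we get
\[ s^4\le(a^2+b^2)(a^2+c^2)=a^2-2ad\det z+(\det z)^2\le(a+\det z)^2 . \]
Hence $\det w\ge s(a+\det z)\ge s^3$, while $|w|\le2$.
\end{proof}

\section{The universal completion}\label{sec.universal}

\begin{prop}\label{prop.germ}
Let $\cM_1$, $\cM_2$ be completions of $M$. Assume that a sequence $(m_n)$ in $M$ converges to $p_1$ in $\cM_1$ and to $p_2$ in $\cM_2$. Then there is an isomorphism from a neighborhood of $p_1$ onto a neighborhood of $p_2$ which sends $p_1$ to $p_2$ and is the identity on points of $M$.
\end{prop}

\begin{proof}
Take charts $\phi_i:U_i\to\X$ at $p_i$ and put $x_i=\phi_i(p_i)$. Choose $\eps\le\pi/8$ so that the closed ball $K_i\subset\X$ of center $x_i$ and radius $5\eps$ lies in $\phi_i(U_i)$. We may assume that every $\phi_i(m_n)$ is defined and within $\eps$ of $x_i$.

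Put $z_n=\phi_1(m_n)$. Near $m_n$ we have $\phi_2=g_n\phi_1$ for some $g_n\in G\times G$. Let $V_n$ be the connected component of $G\cap\phi_1(U_1)\cap g_n^{-1}\phi_2(U_2)$ containing $z_n$. The local isometries $\phi_1^{-1}$ and $\phi_2^{-1}g_n$ from $V_n$ to $M$ agree near $z_n$, so
\begin{equation}\label{eq.agree}
\phi_1^{-1}=\phi_2^{-1}g_n\quad\text{on }V_n .
\end{equation}

Lemma~\ref{lem.key} gives points $w_n\in V_n\cap K_1$ with $g_nw_n\in K_2$, such that $w_n$ or $g_nw_n$ has height at least $\frac14\sin^3\eps$. After extracting a subsequence, and exchanging the two completions if necessary, $w_n$ converges to a point $w$ of $K_1\cap G$. The points
\[ q_n=\phi_1^{-1}(w_n)=\phi_2^{-1}(g_nw_n) \]
then converge \emph{in $M$} to $q=\phi_1^{-1}(w)$. They lie in $\phi_2^{-1}(K_2)$, which is compact, hence closed in $\cM_2$. Therefore $q\in U_1\cap U_2\cap M$, and near $q$ we have $\phi_2=g\phi_1$ for some $g$. By \eqref{eq.agree} we have $\phi_2=g_n\phi_1$ near $q_n$. So $g_n=g$ for all large $n$.

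It follows that $gx_1=\lim gz_n=x_2$. Choose an open neighborhood $W$ of $x_1$ in $\phi_1(U_1)\cap g^{-1}\phi_2(U_2)$ with $W\cap G$ connected. For large $n$ it contains $z_n$, so that $W\cap G\subset V_n$. By \eqref{eq.agree}, the restriction of $\phi_2^{-1}g\phi_1$ to $\phi_1^{-1}(W)$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} (1)]
Completions have the cardinality of the continuum, so we can choose a set $(\cM_i)$ of them containing a copy of each. In their disjoint union, identify two points when they are related by a local isomorphism as in Proposition~\ref{prop.germ}. This is an open equivalence relation, and it never identifies two distinct points of the same $\cM_i$. So each $\cM_i$ is an open subset of the quotient $\cM$, the subset $M$ is dense, and the charts of the $\cM_i$ form an atlas of $\cM$.

If two points of $\cM$ have no disjoint neighborhoods, some sequence in $M$ converges to both. By Proposition~\ref{prop.germ} they are equal. Thus $\cM$ is Hausdorff.

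Second countability follows from the usual Poincar\'e--Volterra argument. The universal covering $\widetilde\cM$ has a developing map, which is a local homeomorphism to $\X$. The interior of $\widetilde\cM$ is a connected covering of $M$, so $\widetilde\cM$ has a countable dense subset. Fix a countable basis of $\X$ made of connected open sets. The open subsets of $\widetilde\cM$ which develop homeomorphically onto a given member of this basis are pairwise disjoint, hence countably many. All these sets together form a countable basis of $\widetilde\cM$, and its image is a countable basis of $\cM$.
\end{proof}

\begin{rac}
Remark 9.9 of \cite{ba2} proposes a counterexample to (1). For $0<\lambda<\mu$, consider the isometry
\begin{equation}\label{eq.alpha}
\alpha\begin{pmatrix}a&b\\c&d\end{pmatrix}=
\begin{pmatrix}ae^{\lambda-\mu}&be^{\lambda+\mu}\\ ce^{-\lambda-\mu}&de^{\mu-\lambda}\end{pmatrix}.
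\end{equation}
Two completions of the quotient by $\alpha$ are proposed there. One removes from the boundary the two leaves on which a column vanishes, the other the two leaves on which a row vanishes. The second is not Hausdorff. Indeed $z_n=\mat1{e^{-2\lambda n}}01$ tends to the identity, while $\alpha^nz_n$ tends to $\mat0101$, which has no vanishing row.
\end{rac}

\section{Strongly causal completions}\label{sec.strong}

Let $\cM$ be the universal completion of $M$. For $m,m'\in M$, write $m\ll m'$ if a future timelike curve of $M$ goes from $m$ to $m'$. For $p\in\cM$, let $P(p)$ be the set of $m\in M$ such that $m\ll m'$ for all $m'\in M$ close enough to $p$. Define $F(p)$ in the same way with time reversed.

\begin{lem}\label{lem.push}
Every neighborhood of $p$ meets $P(p)$ and $F(p)$. If a future causal curve of $\cM$ goes from $p$ to $q$, then $P(p)\subset P(q)$ and $F(q)\subset F(p)$.
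\end{lem}

\begin{proof}
After subdividing the curve, we may assume that it lies in a convex part of a Poincar\'e chart. The vector $q-p$ is then future causal or zero. Arbitrarily close to $p$ there are interior points $r$ with $p-r$ future timelike. For these points $q-r$ is future timelike too, and straight segments show that $r\in P(q)$. Taking $q=p$ gives the first claim. If $m\in P(p)$, then $m\ll r$ for one such $r$, so $m\in P(q)$. The argument for $F$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main} (2)]
Let $\cM^{sc}\subset\cM$ be the union of all strongly causal completions of $M$. It is open, and it contains $M$, which is one of them. So it is a completion, and every strongly causal completion embeds in it. It remains to see that it is strongly causal.

Any point of $\cM^{sc}$ lies in a strongly causal completion $\cM'$. It has arbitrarily small open neighborhoods $U$ which are causally convex in $\cM'$ and have compact closure $\overline U\subset\cM'$. We claim that such a $U$ is causally convex in $\cM$.

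Consider a future causal curve of $\cM$ from $p\in U$ to $q\in U$, and a point $r$ on it. By Lemma~\ref{lem.push} there are points
\[ p'\in U\cap P(p)\subset P(r),\qquad q'\in U\cap F(q)\subset F(r). \]
Every $m\in M$ close to $r$ satisfies $p'\ll m\ll q'$, and so belongs to $U$. Hence $r\in\overline U\subset\cM'$. The whole curve thus lies in $\cM'$, and therefore in $U$.
\end{proof}

\section{BTZ multi black-holes}\label{sec.btz}

\subsection{Admissible groups}
Let $\langle\,,\rangle$ be the bilinear form with $\langle z,z\rangle=-\det z$. Thus $-\langle z,z'\rangle=\frac12\tr(z^*z')$, where $z^*$ is the adjugate matrix. Let $\D=\{x_0\ge0\}$ be a closed hemisphere of the unit sphere, with its distance $\theta$. The universal covering of $\X$ is $\R\times\D$, through
\[ (t,x)\mapsto z=\begin{pmatrix}x_1+\cos t&x_2+\sin t\\x_2-\sin t&-x_1+\cos t\end{pmatrix}. \]
Two points are causally related if and only if $|t-t'|\ge\theta(x,x')$, and
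\begin{equation}\label{eq.cos}
-\langle z,z'\rangle-\sqrt{\det z\det z'}=\cos(t-t')-\cos\theta(x,x').
\end{equation}

From now on $\Gamma$ is a torsion-free non-abelian admissible group, that is, a discrete group of isometries of $\widetilde{\mathrm{AdS}}$ preserving a generic closed achronal subset of the boundary. We use the following facts from \cite[\S\S9--10]{ba1}.

\begin{itemize}
\item Both projections $\Gamma\to G$ are injective with discrete image. Each $\gamma\ne1$ is the time one map of a flow $\gamma^tz=e^{tA}ze^{-tB}$, where $A,B\in\mathrm{sl}(2,\R)$ are non-zero, and hyperbolic or parabolic. For some elements both are hyperbolic.

\item The limit set $\Lambda\subset\R\times\partial\D$ is compact and achronal, and $\Gamma$ acts minimally on it. It is non-elementary: it is not contained in $q^\perp$ for any null vector $q\neq0$.
\end{itemize}

We regard a point $p=(t_p,x_p)$ of $\Lambda$ also as a ray of null matrices. By \eqref{eq.cos}, $\langle p,q\rangle\le0$ for $p,q\in\Lambda$. The set of points causally related to no point of $\Lambda$ is $N=\{f^-(x)<t<f^+(x)\}$, where
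\[ f^+(x)=\min_{p\in\Lambda}\big(t_p+\theta(x,x_p)\big),\qquad
f^-(x)=\max_{p\in\Lambda}\big(t_p-\theta(x,x_p)\big). \]
Its interior points form the invisible domain $E(\Lambda)$, and its boundary points form $\Omega(\Lambda)$. Since a spherical triangle has perimeter at most $2\pi$, formula \eqref{eq.cos} has two consequences.

\begin{itemize}
\item[(a)] The rays of $\{\det\ge0\}$ which lift to $N$ are those with $\langle z,p\rangle<0$ for all $p\in\Lambda$. Indeed, this condition gives integers $k_p$ with $|t-t_p-2\pi k_p|<\theta(x,x_p)$, and they must all be equal.

\item[(b)] Two points of $N$ are causally unrelated if and only if $-\langle z,z'\rangle>\sqrt{\det z\det z'}$. Indeed, they satisfy $|t-t'|<2\pi-\theta(x,x')$.
\end{itemize}

The next lemma is the standard proximality property.

\begin{lem}\label{lem.dyn}
Every sequence of distinct elements of $\Gamma$ has a subsequence along which $\gamma_n/\|\gamma_n\|$ converges to a map $z\mapsto-\langle z,q\rangle p$, with $p$, $q$ representing points of $\Lambda$.
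\end{lem}

\begin{proof}
Both components of $\gamma_n$ diverge, so after normalization and extraction they converge to matrices of rank one. The limit thus has the stated form, with $p,q$ null. Choose $r\in\Lambda$ with $\langle r,q\rangle\ne0$, and change the signs of $p$ and $q$ together so that $\langle r,q\rangle<0$. Then $\gamma_nr\to p$ as rays, so $p\in\Lambda$. The adjoint maps $\gamma_n^{-1}/\|\gamma_n\|$ converge to $z\mapsto-\langle z,p\rangle q$. Applying them to a point of $\Lambda\setminus p^\perp$ gives $q\in\Lambda$.
\end{proof}

For $\gamma\ne1$, let $\pm\lambda$ and $\pm\mu$ be the eigenvalues of $A$ and $B$, with $\lambda,\mu\ge0$. Put $S_\lambda(t)=\sinh(\lambda t)/\lambda$ and $S_0(t)=t$. From $e^{tA}=\cosh(\lambda t)+S_\lambda(t)A$ we obtain
\begin{equation}\label{eq.flow}
-\langle z,\gamma^tz\rangle=\cosh((\lambda-\mu)t)\det z+S_\lambda(t)S_\mu(t)\,Q_\gamma(z),
\end{equation}
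where $Q_\gamma(z)=\lambda\mu\det z-\frac12\tr(z^*AzB)$.

\begin{lem}\label{lem.pos}
If $z\in N$ and $\gamma\ne1$, then $Q_\gamma(z)>0$, and $z$ is not causally related to $\gamma z$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem.dyn} and (a), $\liminf -\langle z,\gamma^nz\rangle/\|\gamma^n\|>0$. Now $\|\gamma^n\|$ is comparable to $S_\lambda(n)S_\mu(n)$, and $\cosh((\lambda-\mu)n)$ is negligible next to it. So \eqref{eq.flow} gives $Q_\gamma(z)>0$. With $t=1$ it then gives $-\langle z,\gamma z\rangle>\det z$, and (b) applies.
\end{proof}

\subsection{The boundary and the black-hole}
Following \cite[Definition 1.2]{ba2}, a strongly causal AdS-spacetime has a black-hole if its universal strongly causal boundary is non-empty and some non-empty open set sends no future causal curve to this boundary. For a fuller description of the invisible region in our examples, see \cite[\S10.4]{ba2} and \cite[\S10]{bks}.

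\begin{thm}
The universal completion of $M=\Gamma\backslash E(\Lambda)$ is $\Gamma\backslash N$, and it is strongly causal. The spacetime $M$ has a black-hole if and only if $\Omega(\Lambda)\ne\emptyset$.
\end{thm}

\begin{proof}
Let $K\subset N$ be compact. By Lemma~\ref{lem.dyn} and (a), $-\langle z,\gamma z'\rangle$ tends to $+\infty$ as $\gamma$ leaves every finite set, uniformly for $z,z'\in K$. By (b), only finitely many translates of $K$ are causally related to $K$. With Lemma~\ref{lem.pos}, this shows that the action is free and proper, and that every point has a neighborhood causally unrelated to its other translates. So $\Gamma\backslash N$ is a strongly causal completion.

Let $p$ be a boundary point of the universal completion, and $U$ a half-ball chart around it. Lift $U\cap M$ to $E(\Lambda)$. This lift is a local isometry, so it extends to an open map $U\to\R\times\D$. The image is open and satisfies $f^-\le t\le f^+$, hence it lies in $N$. Thus $p$ belongs to $\Gamma\backslash N$.

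It remains to find an invisible open set. Let $p_0$ minimize $t_p$ on $\Lambda$, put $t_0=t_{p_0}$, and let $T$ be the maximum of $f^+$ on $\partial\D$. Then $\max_\Lambda t_p\le T\le t_0+\pi$. The value $t_0+\pi$ could be attained only at the antipode of $x_{p_0}$, and would force $t_p-t_0=\theta(x_p,x_{p_0})$ for all $p\in\Lambda$. This means $\Lambda\subset p_0^\perp$, which is excluded. So we can choose $t$ with $T-\pi/2<t<t_0+\pi/2$.

If $o$ is the pole of $\D$, the point $(t,o)$ lies in $E(\Lambda)$. A future causal curve starting near it can reach $\R\times\partial\D$ only at a time greater than $T$, hence outside $\Omega(\Lambda)$. Since $\Omega(\Lambda)$ is $\Gamma$-invariant, this property passes to the quotient.
\end{proof}

\section{Standard and absolute causal domains}\label{sec.domains}

The \emph{standard} domain $C(\Gamma)$ is the interior of the set of points of $\widetilde{\mathrm{AdS}}$ causally related to none of their images by elements $\gamma\ne1$. The \emph{absolute} domain $D(\Gamma)$ is the interior of the set where the Killing fields of all the flows $\gamma^t$, $\gamma\ne1$, are spacelike. A non-spacelike Killing vector generates a causal orbit, so $C(\Gamma)\subset D(\Gamma)$. Both sets are invariant under the deck transformations, and we identify them, as well as $E(\Lambda)$, with their projections in $G$.

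Differentiating \eqref{eq.flow} twice at $t=0$ gives the norm of the Killing field, when $\det z=1$:
\[ k_\gamma(z)=-\det(Az-zB)=(\lambda-\mu)^2\det z+2Q_\gamma(z). \]
If $A=\mat\lambda00{-\lambda}$ and $B=\mat\mu00{-\mu}$, then $Q_\gamma(z)=-2\lambda\mu\,bc$.

\subsection{The comparison}
As in \cite{ba2}, we let the powers of one element act. The Fricke--Klein theorem, used there, is not needed.

\begin{thm}\label{thm.domains}
$C(\Gamma)=E(\Lambda)$, and this set is a union of connected components of $D(\Gamma)$.
\end{thm}

\begin{proof}
\emph{Step 1: $D(\Gamma)$ meets no plane $p^\perp$ with $p\in\Lambda$.}
Since $D(\Gamma)$ is open and invariant, and $\Lambda$ is minimal, it suffices to treat one point $p$. Take an element $\alpha$ with two hyperbolic components, and conjugate it to the form \eqref{eq.alpha}. By left-right symmetry we may assume $0<\lambda\le\mu$. Let $p$ be its attractive point, so that $p^\perp=\{c=0\}$. If $\lambda=\mu$, then $k_\alpha$ vanishes on $p^\perp$ and we are done.

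Assume that $\lambda<\mu$ and that $\mat ab0d\in D(\Gamma)$. For any real $s$, the point $z_n=\mat ab{se^{-2\lambda n}}d$ lies in $D(\Gamma)$ for large $n$, and $\alpha^{-n}z_n$ tends to $\mat a0s0$. So every $k_\gamma$ is non-negative on the matrices $z$ with zero second column. If $\xi$ is the first column of such a matrix, then $k_\gamma(z)=-B_{12}\det(\xi,A\xi)$. The right projection of $\Gamma$ is a non-elementary fuchsian group, so some conjugate $\gamma$ of $\alpha$ has $B_{12}\ne0$. Its component $A$ is hyperbolic, so $\det(\xi,A\xi)$ takes both signs. This is a contradiction.

\emph{Step 2: conclusion.}
Lemma~\ref{lem.pos} gives $E(\Lambda)\subset C(\Gamma)\subset D(\Gamma)$. By Step 1 and (a), a point $z$ of $D(\Gamma)$ belongs to $E(\Lambda)$ as soon as $\langle z,\cdot\rangle$ does not take both signs on $\Lambda$. Hence $E(\Lambda)$ is closed, as well as open, in $D(\Gamma)$.

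Let $z\in C(\Gamma)$, and fix $\gamma_n$, $p$, $q$ as in Lemma~\ref{lem.dyn}. By \eqref{eq.cos}, $-\langle z,\gamma\gamma_nz\rangle>0$ for all $\gamma\in\Gamma$ and all $n$. In the limit, $\langle z,\gamma p\rangle\langle z,q\rangle\ge0$. Since $\langle z,q\rangle\ne0$ and $\Gamma p$ is dense in $\Lambda$, the point $z$ belongs to $E(\Lambda)$.
\end{proof}

\subsection{A counterexample to equality}
The argument of \cite[\S8.3]{ba2} starts from a point of $D(\Gamma)$ on the boundary of $C(\Gamma)$. It therefore does not see other components, and these can exist.

\begin{prop}
There is a free admissible group $\Gamma$ of rank two with $D(\Gamma)\ne C(\Gamma)$.
\end{prop}

\begin{proof}
To the letters $s=\alpha,\alpha^{-1},\beta,\beta^{-1}$ attach the points $x_s=\infty,0,1,-1$ of $\R P^1$. The matrix $z_0=\mat2111$ fixes none of them. Choose disjoint closed arcs $I_s$ around the $x_s$, and a compact neighborhood $Z$ of $z_0$, such that $zI_s\cap I_s=\emptyset$ for all $z\in Z$ and all $s$.

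Let $\rho_\tau(s)$ be the hyperbolic element with translation length $\tau$, attractive point $x_s$ and repulsive point $x_{s^{-1}}$. For $\tau$ at least some $\tau_0$, it maps the complement of $I_{s^{-1}}$ into the interior of $I_s$. These Schottky representations uniformize the same marked one-holed torus. A pair of discrete faithful representations whose marked quotient surfaces are homeomorphic, preserving orientation, is admissible \cite[Theorem 10.7]{ba1}. Let $\Gamma$ be defined by $(\rho_{\tau_0},\rho_\tau)$.

Since $Q_\alpha(z_0)<0$, Lemma~\ref{lem.pos} and Theorem~\ref{thm.domains} give $z_0\notin C(\Gamma)$. To prove that $z_0\in D(\Gamma)$ for large $\tau$, we show that $A-B'$ is hyperbolic for all $\gamma\ne1$ and $z\in Z$, where $B'=zBz^{-1}$.

\emph{Case 1: the reduced word $\gamma$ has the form $s\cdots s^{-1}$.}
For every $\sigma\ge\tau_0$, both fixed points of $\rho_\sigma(\gamma)$ lie in $I_s$. By continuity in $\sigma$, the vector fields $A$ and $B$ on $\R P^1$ have the same constant sign outside $I_s$. The field $B'$ has this sign outside $zI_s$. So $A-B'$ has opposite signs at a zero of $A$ and at a zero of $B'$, and is therefore hyperbolic.

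\emph{Case 2: $\gamma$ is cyclically reduced, of length $\ell$.}
The two fixed points of each $\rho_\sigma(\gamma)$ lie in different arcs. Hence $A/\lambda$ and $B'/\mu$ stay in a compact subset of $\{\det=-1\}$, independent of $\gamma$, $z$ and $\tau$. The chain rule at the attractive fixed points gives $e^{-2\lambda}\ge\kappa^\ell$ and $e^{-2\mu}\le\eps_\tau^\ell$. Here $\kappa>0$ is a lower bound for the derivatives of the $\rho_{\tau_0}(s)$, and $\eps_\tau$ is an upper bound for the derivatives of the $\rho_\tau(s)$ outside $I_{s^{-1}}$. As $\tau\to\infty$ we have $\eps_\tau\to0$, so $\lambda/\mu\to0$ and $\det(A-B')/\mu^2\to-1$, uniformly in $\gamma$ and $z$.
\end{proof}

\end{document}
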